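\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,booktabs,cite,fullpage,hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\begin{center}
{\Large\bf Calculable Kinetic Mixing from the Minimal Completion\\[1mm] of the $3_c3_L1_A1_B$ Portal Matter Model}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The $SU(3)_c\times SU(3)_L\times U(1)_A\times U(1)_B$ model places Standard Model fermions and portal matter in common electroweak multiplets. Its light dark photon, however, decouples from ordinary matter at tree level only if a relation among the gauge couplings is imposed by hand. We show that this relation is not preserved by the renormalization group, and we find the smallest gauge algebra in which it follows from gauge invariance alone. Allowing arbitrary fermion representations that yield three chiral families, the answer is uniquely $SU(3)_c\times SU(4)_L\times SU(2)_I\times U(1)_X$, with the embedding of hypercharge and dark charge fixed up to one normalization. We construct a renormalizable, anomaly-free model with this symmetry which contains the original one as a limit. Its kinetic mixing parameter $\epsilon$ is finite to all orders. At one loop $\epsilon$ is independent of the Yukawa couplings and, apart from one scalar term, is determined by the masses of the heavy gauge bosons. In one of the two versions of the model, gauge boson loops reverse the sign of the usual fermionic result. The bound on the dark gauge coupling tightens from $0.82\,g_L$ to $g_L/2$, and the dark charge lies entirely in asymptotically free factors.
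\end{abstract}

\section{Introduction and Overview}

Dark matter (DM) has so far been seen only through gravity, and the null results of searches at the weak scale have drawn attention to lighter candidates. A thermal relic below about 1 GeV requires a new light mediator. In the kinetic mixing (KM) portal \cite{Holdom,PRV} this is the dark photon (DP), $V$, of a broken $U(1)_D$ under which all Standard Model (SM) fields have charge $Q_D=0$. Mixing with the photon gives $V$ a coupling of strength $\epsilon eQ$, and the range of most interest is $\epsilon\sim10^{-4}$--$10^{-3}$. Such values arise from loops of heavy particles carrying both hypercharge and dark charge, known as portal matter (PM) \cite{PM,RR}. For Dirac fermions,
\begin{equation}
\epsilon=\frac{eg_D}{12\pi^2}\sum_i N_{c_i}Y_iQ_{D_i}\ln\frac{m_i^2}{\mu^2}\,,
\label{eq:usual}
\end{equation}
where $g_D$ is the dark gauge coupling and we normalize hypercharge so that $Q=T_{3L}+Y$.

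Eq.~(\ref{eq:usual}) is a prediction only if the dependence on $\mu$ cancels and a tree-level mixing term is forbidden. It is well known that both conditions hold when $U(1)_D$ lies in a semisimple dark group that commutes with the SM group \cite{AHW,Carone,Price,LFPM,TwoLight}. A mirror symmetry between two abelian factors can also suppress the mixing \cite{TangGu}. In the simplest such models, however, the dark and electroweak forces remain separate.

Rizzo \cite{VII} went beyond this product structure by obtaining a sub-GeV DP from the group $SU(3)_c\times SU(3)_L\times U(1)_A\times U(1)_B$, abbreviated $3_c3_L1_A1_B$. Part of $U(1)_D$ is then unified with weak isospin, and the PM fields are the third members of $SU(3)_L$ triplets. The price is that the DP generically couples to the SM at full gauge strength, as had been seen for a heavier DP in Ref.~\cite{Luong}. Ref.~\cite{VII} removes this coupling by assuming a relation, $\lambda\sigma=t_\lambda^2$, among the model parameters, and leaves its origin to a more complete theory. A closely related cancellation appears in Ref.~\cite{DongSi}. The later PM models of Refs.~\cite{TwoLight,Scoto} return to product groups, and we know of no construction in which this relation is derived and $\epsilon$ is calculated.

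In this paper we give such a construction and show that its gauge algebra is the smallest possible. The group is
\begin{equation}
G=SU(3)_c\times SU(4)_L\times SU(2)_I\times U(1)_X=3_c4_L2_I1_X\,.
\end{equation}
It keeps the partial unification of Ref.~\cite{VII}, but the tree-level mixing vanishes for all values of the gauge couplings. The complete one-loop result is
\begin{equation}
\epsilon=\frac{eg_D}{24\pi^2}\Big[(8+3\sigma)\ln\frac{M_2}{M_1}+\sigma\ln\frac{m_2}{m_1}\Big]\,.
\label{eq:main}
\end{equation}
Here $\sigma=\pm1$ labels the two choices of electric charges, $M_{1,2}$ are the masses of two doublets of non-hermitian gauge bosons (NHGB), and $m_{1,2}$ are those of two charged scalars. The use of a non-abelian symmetry to forbid KM is taken from the work cited above. Electroweak $SU(4)_L$ models also have a long history \cite{FLT,PP4}, and the use of chirality to constrain embeddings is in the spirit of Ref.~\cite{Fonseca}. What is new here is the minimality and uniqueness of $G$, the model built on it, and Eq.~(\ref{eq:main}) with its consequences.

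The paper is organized as follows. Section 2 reviews the $3_c3_L1_A1_B$ setup and shows that its decoupling condition is unstable. Section 3 determines the smallest completion. Section 4 gives the matter content, the vacuum and the spectrum, and Section 5 contains the calculation of $\epsilon$. Some implications are presented in Section 6, and Section 7 contains our conclusions.

\section{Review and Preliminaries}

In the $3_c3_L1_A1_B$ model the hypercharge and dark charge are \cite{VII}
\begin{equation}
Y=\frac{\sigma}{\sqrt3}T_{8L}+X_A\,,\qquad Q_D=-\frac{2}{\sqrt3}T_{8L}+2\lambda X_A+X_B\,,
\label{eq:YD}
\end{equation}
where $\sigma$ is a non-zero integer and $\lambda$ is a real parameter. On a triplet $T_{8L}/\sqrt3=\diag(1,1,-2)/6$. Relative to the weak doublet, the third entry therefore has $Y$ shifted by $-\sigma/2$ and $Q_D$ shifted by $+1$.

It is convenient to absorb the couplings into the gauge fields. The kinetic term is then $-\frac14K(F_{\mu\nu},F^{\mu\nu})$, where $K$ is a positive invariant bilinear form on the gauge algebra. On an $SU(n)$ factor $K(Z,Z')=2\tr(ZZ')/g^2$, with $\tr$ the trace in the fundamental representation. After the breaking to $2_L1_Y1_D$, the tree-level kinetic terms of the light fields are found by restricting $K$ to the unbroken generators. With the usual convention ${\cal L}\supset(\epsilon/2c_w)B_{\mu\nu}V^{\mu\nu}$, and to first order in the mixing,
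\begin{equation}
\frac1{g_Y^2}=K(Y,Y)\,,\qquad\frac1{g_D^2}=K(Q_D,Q_D)\,,\qquad\epsilon=-eg_DK_{YD}\,,
\label{eq:K}
\end{equation}
where $K_{YD}=K(Y,Q_D)$. Ref.~\cite{VII} works in a basis with $K(X_A,X_B)=0$, so that
\begin{equation}
K_{YD}=\frac{2\lambda}{g_A^2}-\frac{2\sigma}{3g_L^2}=\frac{2\sigma}{3g_L^2}\Big(\frac{\lambda\sigma}{t_\lambda^2}-1\Big)\,,\qquad t_\lambda^2=\frac{\sigma^2g_A^2}{3g_L^2}\,.
\label{eq:tree}
\end{equation}
The relation $\lambda\sigma=t_\lambda^2$ is thus the statement that $Y$ and $Q_D$ are orthogonal. Define $\kappa_L=g_D/g_L$. A fractional violation $\delta$ of the relation gives $|\epsilon|=\frac23s_w\kappa_L|\sigma\delta|$, or about $0.1|\delta|$ for $|\sigma|=1$ and $\kappa_L\simeq1/3$. It must therefore hold to between $1\%$ and $0.1\%$.

The relation also cannot hold at all scales. The one-loop running is
\begin{equation}
\frac{dK_{YD}}{d\ln\mu}=-\frac{b}{8\pi^2}\,,\qquad
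b=\Big[\frac23\Tr_{\rm Weyl}+\frac13\Tr_{\rm scalar}-\frac{11}3\Tr_{\rm adj}\Big](YQ_D)\,.
\end{equation}
Consider the minimal spectrum of Ref.~\cite{VII}, in which the anomalies cancel among the generations. It has three lepton triplets, one quark triplet and two quark anti-triplets, with right-handed singlets. Their PM members have $(Y,Q_D)=(-\frac{1+\sigma}2,1)$, $(\frac{1-3\sigma}6,1)$ and $(\frac{1+3\sigma}6,-1)$, respectively.\footnote{The signs of $Q_D$ follow from Eq.~(\ref{eq:YD}): $+1$ in a triplet and $-1$ in an anti-triplet. They agree with those used for the leptons in Section 5 of Ref.~\cite{VII}, but not with all of those listed in its Section 2.} Summing over these Dirac fermions,
\begin{equation}
\sum N_cYQ_D=-\frac{3(1+\sigma)}2+\frac{1-3\sigma}2-(1+3\sigma)=-2-6\sigma\,.
\label{eq:SF}
\end{equation}
The three Higgs triplets give $\Tr_{\rm scalar}(YQ_D)=-2\sigma$. The NHGB doublet, with $(Y,Q_D)=(\frac\sigma2,-1)$, and its conjugate give $\Tr_{\rm adj}(YQ_D)=-2\sigma$. Hence
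\begin{equation}
b=\frac43(-2-6\sigma)-\frac{2\sigma}3+\frac{22\sigma}3=-\frac43(2+\sigma)\,,
\label{eq:b}
\end{equation}
which is non-zero for each of the values $\sigma=\pm1,\pm3$ considered in Ref.~\cite{VII}. So $\epsilon$ needs a counterterm and is a free parameter. Extra fields could be chosen to cancel $b$, but the term in Eq.~(\ref{eq:tree}) would remain arbitrary. A prediction requires a symmetry that forbids it.

\section{The Smallest Completion}

We look for a compact gauge algebra $\mathfrak g$ with three properties.
\begin{itemize}
\item[(i)] It contains $3_c3_L1_A1_B$, with $Y$ and $Q_D$ as in Eq.~(\ref{eq:YD}).
\item[(ii)] The fermions lie in any finite-dimensional unitary representation of $\mathfrak g$. Under $3_c2_L1_Y1_D$ they reduce to three SM families with $Q_D=0$, together with vector-like states and SM singlets.
\item[(iii)] $K_{YD}=0$ for every positive invariant form $K$, that is, for all values of the gauge couplings and of any abelian mixing parameters.
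\end{itemize}
Condition (ii) allows the PM to be heavy while $1_D$ is unbroken. Condition (iii) says that gauge invariance alone, with no discrete symmetry, enforces the decoupling. We will show the following.

\medskip\noindent
{\it Any algebra satisfying {\rm(i)--(iii)} has dimension at least 27. If the dimension is 27, the algebra is $3_c4_L2_I1_X$ and, with $3_L$ acting on the first three entries of the ${\bf4}$,}
\begin{equation}
Y=\frac\sigma4\diag(1,1,-1,-1)+X\,,\qquad Q_D=\diag(0,0,1,-1)+c\,T_{3I}\,,\qquad c\neq0\,.
\label{eq:embed}
\end{equation}
The model of Section 4 shows that this minimum is attained.

\subsection{The Gauge Algebra}

The form $K$ has an independent coefficient for each simple factor and is an arbitrary positive form on the center. Condition (iii) is therefore equivalent to two statements: the projections of $Y$ and $Q_D$ onto each simple factor are orthogonal, and at most one of them has a component in the center.

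Suppose that $\dim\mathfrak g\le27$, and take a simple factor onto which $3_L$ projects non-trivially. If this factor had rank 2, no non-zero element of it would commute with $3_L$. The projections of $Y$ and $Q_D$ would then both be non-zero multiples of $T_{8L}$, contradicting (iii). So its rank is at least 3.

No simple factor can receive both $3_c$ and $3_L$. It would need rank at least 4, and the only candidate of dimension at most 27 is $su(5)$, whereas a faithful representation of $su(3)\oplus su(3)$ has dimension at least 6. Color thus uses a separate factor of dimension at least 8, which leaves at most 19 for the factor containing $3_L$. The only simple algebra of rank at least 3 that is this small is $su(4)$. At most 12 dimensions remain, so the color factor is $su(3)$ itself, and
\begin{equation}
\mathfrak g=su(3)_c\oplus su(4)_L\oplus\mathfrak k\,,\qquad\dim\mathfrak k\le4\,.
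\end{equation}
The algebra $\mathfrak k$ is abelian, $su(2)$, or $su(2)\oplus u(1)$.

To constrain $\mathfrak k$ we use the quarks. Let $\Str$ denote the trace over left-handed color triplets minus the trace over right-handed ones, with the color index omitted. It is invariant under $su(4)_L\oplus\mathfrak k$, and vector-like states drop out of it. For $Z=xT_{3L}+yY+tQ_D$, condition (ii) gives
\begin{equation}
\Str e^{iZ}=3\Big[2e^{iy/6}\cos\frac x2-e^{2iy/3}-e^{-iy/3}\Big]=6e^{iy/6}\Big(\cos\frac x2-\cos\frac y2\Big)\,,
\label{eq:char}
\end{equation}
independently of $t$. Expanding,
\begin{equation}
\Str Z^2=\frac32(x^2-y^2)\,,\qquad\Str Z^3=\frac34\,y\,(x^2-y^2)\,.
\label{eq:moments}
\end{equation}
On $su(4)_L$ the invariant form $\Str Z^2$ must be a multiple of $\tr Z^2$. Taking $Z=T_{3L}$ fixes the multiple to be 3, so this form is positive on $su(4)_L$. But Eq.~(\ref{eq:moments}) gives $\Str Q_D^2=0$ and $\Str Y^2<0$. Neither $Q_D$ nor $Y$ can therefore lie entirely in $su(4)_L$, and each has a non-zero component in $\mathfrak k$.

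By (iii) they cannot both have components in the center. Nor can they both have components in $su(2)$, since commuting elements of $su(2)$ are parallel. Hence $\mathfrak k=su(2)\oplus u(1)$ and $\dim\mathfrak g=27$. One of the two charges has its $\mathfrak k$ component purely in $su(2)$, and the other purely in $u(1)$.

\subsection{The Embedding}

Both charges commute with $2_L$, and $X_{A,B}$ commute with $3_L$. Their $su(4)_L$ components thus have the form
\begin{equation}
Y_4=\diag\Big(p,\,p,\,p-\frac\sigma2,\,\frac\sigma2-3p\Big)\,,\qquad D_4=\diag(p',\,p',\,p'+1,\,-1-3p')\,.
\end{equation}
On $su(4)\oplus su(2)$ there is only one cubic invariant, so that $\Str Z^3=a\tr Z_4^3$ there for some constant $a$. This constant is odd. To see this, note that $U=\diag(1,0,-1,0)$ and $U'=\diag(0,1,-1,0)$ have integer eigenvalues in every representation. All eigenvalues of $(U^2-U)U'$ are then even, and so is
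\begin{equation}
\Str\big[(U^2-U)U'\big]=a\tr(U^2U')-3\tr(UU')=-a-3\,.
\label{eq:odd}
\end{equation}

Suppose first that $Y$ lies in $su(4)\oplus su(2)$, and set $t=0$. Four numbers with zero sum obey $\sum z_i^3=3(z_1+z_2)(z_1+z_3)(z_1+z_4)$, which gives
\begin{equation}
\Str Z^3=\frac32\,a\,p\,y\,\big[x^2-(4p-\sigma)^2y^2\big]\,.
\end{equation}
Comparison with Eq.~(\ref{eq:moments}) requires $ap=1/2$ and $4p=\sigma\pm1$. Now take $y=\pi/p$. The $SU(4)$ part of $e^{iZ}$ is then $\diag(-e^{ix/2},-e^{-ix/2},z,z^{-1})$ for some phase $z$. This matrix is conjugate to its inverse, as is every element of $SU(2)$, so $\Str e^{iZ}$ is real for all $x$. By Eq.~(\ref{eq:char}), $y/6\pi=2/[3(\sigma\pm1)]$ would have to be an integer, which is impossible for integer $\sigma$.

It is therefore $Q_D$ that lies in $su(4)\oplus su(2)$. Eq.~(\ref{eq:moments}) gives $0=\Str(T_{3L}^2Q_D)=ap'/2$, and since $a$ is odd, $p'=0$. Finally, (iii) requires $0=\tr(Y_4D_4)=4p-\sigma$. This establishes Eq.~(\ref{eq:embed}).

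The same reasoning rules out one origin for the decoupling condition suggested in Ref.~\cite{VII}, namely quartification. In any semisimple algebra having $3_c$ and $3_L$ as factors, Eq.~(\ref{eq:odd}) holds within $3_L$, and $\Str(T_{3L}^2Q_D)=-a/6\neq0$. Conditions (i) and (ii) are then already incompatible, whatever the gauge couplings may be.

\subsection{The Gauge Couplings}

Eqs.~(\ref{eq:K}) and (\ref{eq:embed}) give
\begin{equation}
\frac1{g_Y^2}=\frac{\sigma^2}{2g_L^2}+\frac1{g_X^2}\,,\qquad\frac1{g_D^2}=\frac4{g_L^2}+\frac{c^2}{g_I^2}\,.
\label{eq:couplings}
\end{equation}
For any fermion content, then, the couplings at the breaking scale satisfy
\begin{equation}
\kappa_L<\frac12\,,\qquad\sigma^2<\frac2{t_w^2}\,.
\label{eq:bounds}
\end{equation}
Since $2/t_w^2\simeq6.6$ at the weak scale and decreases above it, $\sigma=\pm3$ is excluded. Integer charges for the PM leptons require odd $\sigma$, so from now on $\sigma=\pm1$. We also set $c=2$, so that $2_I$ doublets carry $Q_D=\pm1$.

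We can now check the relation of Ref.~\cite{VII} directly. Comparing Eqs.~(\ref{eq:YD}) and (\ref{eq:embed}),
\begin{equation}
X_A=\frac\sigma{12}\diag(1,1,1,-3)+X\,,\qquad2\lambda X_A+X_B=\frac13\diag(1,1,1,-3)+2T_{3I}\,.
\end{equation}
The inner product of these two generators is $2\sigma/3g_L^2$ in the full theory and $2\lambda/g_A^2$ in $3_c3_L1_A1_B$. Equating them gives $\lambda\sigma=t_\lambda^2$, now as a matching condition.

\section{Matter Content and Symmetry Breaking}

\subsection{Fields and Anomalies}

The fields are listed in Table~\ref{tab}. As in the $3_c3_L1_X$ models \cite{SVS,PP3,Frampton}, one quark generation transforms differently from the other two. Each left-handed quadruplet contains a SM doublet and two PM states of equal electric charge and opposite dark charge, with $Q_D(L_1)=Q_D(P_1)=-Q_D(P_1')=1$. The right-handed PM states form $2_I$ doublets.

\begin{table}[t]
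\centering
\caption{Field content. The components shown for the fermions refer to $4_L$ or $2_I$.}
\label{tab}
\medskip
\begin{tabular}{lccc}
\toprule
Field & Copies & $(3_c,4_L,2_I)$ & $X$\\
\midrule
$l_L=(\nu,e,L_1,L_2)_L$ & 3 & $({\bf1},{\bf4},{\bf1})$ & $-1/2-\sigma/4$\\
$q_L=(u,d,P_1,P_2)_L$ & 1 & $({\bf3},{\bf4},{\bf1})$ & $1/6-\sigma/4$\\
$q'_L=(d,-u,P'_1,P'_2)_L$ & 2 & $({\bf3},{\bf4^*},{\bf1})$ & $1/6+\sigma/4$\\
$\nu_R,\ e_R$ & 3 & $({\bf1},{\bf1},{\bf1})$ & $0,\ -1$\\
$u_R,\ d_R$ & 3 & $({\bf3},{\bf1},{\bf1})$ & $2/3,\ -1/3$\\
$L_R=(L_1,L_2)_R$ & 3 & $({\bf1},{\bf1},{\bf2})$ & $-(1+\sigma)/2$\\
$P_R=(P_1,P_2)_R$ & 1 & $({\bf3},{\bf1},{\bf2})$ & $(1-3\sigma)/6$\\
$P'_R=(P'_1,P'_2)_R$ & 2 & $({\bf3},{\bf1},{\bf2^*})$ & $(1+3\sigma)/6$\\
\midrule
$\Phi$ & 1 & $({\bf1},{\bf4},{\bf2^*})$ & $\sigma/4$\\
$\Sigma$ (real) & 1 & $({\bf1},{\bf1},{\bf3})$ & $0$\\
$\eta,\ \rho$ & 1 & $({\bf1},{\bf4},{\bf1})$ & $-1/2-\sigma/4,\ \ 1/2-\sigma/4$\\
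$\phi$ & 1 & $({\bf1},{\bf1},{\bf2})$ & $0$\\
\bottomrule
\end{tabular}
\end{table}

Counting color, there are six ${\bf4}$'s and six ${\bf4^*}$'s, so the $4_L^3$ anomaly cancels. The $4_L^21_X$ and $2_I^21_X$ anomalies are proportional to
\begin{align}
3\Big(-\frac12-\frac\sigma4\Big)+3\Big(\frac16-\frac\sigma4\Big)+6\Big(\frac16+\frac\sigma4\Big)&=0\,,\nonumber\\
-\frac{3(1+\sigma)}2+\frac{1-3\sigma}2+(1+3\sigma)&=0\,.
\end{align}
The spectrum is anomaly-free under the SM group, and $X=Y-Y_4$. Given the cancellations above, the $3_c^21_X$, $1_X^3$ and gravitational anomalies equal the corresponding ones for $Y$, and so vanish too. There are twelve $2_I$ doublets, so there is no global anomaly \cite{Witten}.

\subsection{The Vacuum}

The breaking proceeds in three stages, $4_L2_I1_X\to2_L1_Y1_D\to1_{em}1_D\to1_{em}$. Writing $\Phi$ as a $4\times2$ matrix and $\Sigma$ as a traceless hermitian $2\times2$ matrix, the non-zero vevs are
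\begin{equation}
\langle\Phi^3{}_1\rangle=\frac{w_1}{\sqrt2}\,,\quad\langle\Phi^4{}_2\rangle=\frac{w_2}{\sqrt2}\,,\quad\langle\Sigma\rangle=s\tau_3\,,\quad
\langle\eta^1\rangle=\frac{v_1}{\sqrt2}\,,\quad\langle\rho^2\rangle=\frac{v_2}{\sqrt2}\,,\quad\langle\phi^1\rangle=\frac u{\sqrt2}\,.
\label{eq:vevs}
\end{equation}
We have in mind $w_{1,2},s\gtrsim10$ TeV, $v_1^2+v_2^2=(246\ {\rm GeV})^2$, and $u$ of a few GeV or less. Only $u$ breaks $1_D$.

This configuration is the global minimum of the renormalizable potential
\begin{align}
{\cal V}={}&\lambda_1\big\|\Phi^\dagger\Phi-\tfrac14(w_1^2+w_2^2)-m\Sigma\big\|^2+\lambda_2(\tr\Sigma^2-2s^2)^2+\lambda_3\|(\Sigma-s)\phi\|^2\nonumber\\
&+\lambda_4(\phi^\dagger\phi-\tfrac12u^2)^2+\lambda_5(\eta^\dagger\eta-\tfrac12v_1^2)^2+\lambda_6(\rho^\dagger\rho-\tfrac12v_2^2)^2\nonumber\\
&+\lambda_7|\eta^\dagger\rho|^2+\lambda_8\|\Phi^\dagger\eta\|^2+\lambda_9\|\Phi^\dagger\rho\|^2+\lambda_{10}\|\Omega\|^2\,,
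\label{eq:V}
\end{align}
where all $\lambda_i>0$, $4ms=w_1^2-w_2^2$, and
\begin{equation}
\Omega^{AB}=\eta^A\rho^B-\eta^B\rho^A-\frac{v_1v_2}{w_1w_2}\,\varepsilon^{ABCD}(\Phi^C{}_1\Phi^D{}_2)^*\,.
\end{equation}
Indeed, ${\cal V}\ge0$ and it vanishes at Eq.~(\ref{eq:vevs}). Conversely, if ${\cal V}=0$, a $2_I$ rotation sets $\Sigma=s\tau_3$, and a $1_D$ rotation then brings $\phi$ to the stated form. The vectors $\eta$, $\rho$ and the two columns of $\Phi$ are mutually orthogonal with fixed norms, and $\Omega=0$ makes their determinant positive. A $4_L$ rotation therefore brings them to Eq.~(\ref{eq:vevs}).

When linearized, the ten terms impose $4+1+2+1+1+1+2+4+4+1=21$ independent real conditions on the 39 real scalar fields. The 18 remaining directions are the Goldstone modes of the 18 broken generators. All physical scalars thus have positive squared masses, and the minimum persists, with $1_{em}$ unbroken, when the other allowed terms are added with small enough coefficients. Eq.~(\ref{eq:V}) serves only to show that the vacuum exists. The calculation of $\epsilon$ below holds for a general renormalizable potential with this pattern of breaking.

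\subsection{Gauge Boson Masses}

To leading order in $v_{1,2}/w_{1,2}$, the $4_L$ gauge fields connecting the weak doublet to the third and fourth entries form two NHGB doublets. They have $Y=\sigma/2$ and
\begin{equation}
M_1=\frac{g_Lw_1}2\quad(Q_D=-1)\,,\qquad M_2=\frac{g_Lw_2}2\quad(Q_D=+1)\,.
\end{equation}
They absorb both weak doublets in $\Phi$. The two other heavy complex vectors have $Q_D=2$ and are SM singlets.

For the hermitian fields, let $W'$ and $W_{15}$ couple to $\frac12\diag(0,0,1,-1)$ and $\frac1{2\sqrt2}\diag(1,1,-1,-1)$, and let $B_X$ couple to $X$. Define normalized fields $Z_{I}$ and $Z_X$ by
\begin{equation}
G_IZ_I=g_LW'-g_IW_{3I}\,,\qquad G_XZ_X=\frac{g_L}{\sqrt2}W_{15}-\frac\sigma2g_XB_X\,.
\end{equation}
Eq.~(\ref{eq:couplings}) gives $G_I^2=g_L^2/(1-4\kappa_L^2)$ and $G_X^2=g_L^2/(2-t_w^2)$. The mass terms are
\begin{equation}
{\cal L}\supset\frac{w_1^2}8(G_IZ_I-G_XZ_X)^2+\frac{w_2^2}8(G_IZ_I+G_XZ_X)^2\,,
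\label{eq:Zmass}
\end{equation}
so the two heavy eigenstates $Z_{1,2}$ satisfy
\begin{align}
M_{Z_1}^2+M_{Z_2}^2&=(M_1^2+M_2^2)\Big[\frac1{1-4\kappa_L^2}+\frac1{2-t_w^2}\Big]\,,\nonumber\\
M_{Z_1}^2M_{Z_2}^2&=\frac{4M_1^2M_2^2}{(1-4\kappa_L^2)(2-t_w^2)}\,.
\label{eq:sumrules}
\end{align}
The combination orthogonal to $Z_I$ is the DP. It couples to $g_DQ_D$ and obtains the mass $M_V=g_Du$ at the last stage.

For $w_2,s\gg w_1$, the symmetry at intermediate energies is exactly $3_c3_L1_A1_B$. The surviving fermions are those of Section 2, and the three Higgs triplets of Ref.~\cite{VII} are the upper entries of $\eta$, $\rho$ and the first column of $\Phi$. In this limit Eq.~(\ref{eq:sumrules}) gives
\begin{equation}
\frac{M_{Z_1}^2}{M_1^2}\to\frac4{3-t_w^2-4\kappa_L^2}=\frac r{1-\kappa_L^2r}\,,\qquad r=\frac{4c_w^2}{3-4s_w^2}\,,
\label{eq:limit}
\end{equation}
which is the mass ratio found in Ref.~\cite{VII} for its heavy neutral boson.

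\subsection{Portal Matter Masses}

With generation indices suppressed, the Yukawa couplings are
\begin{align}
-{\cal L}_Y={}&\bar l_L(y_\nu\eta\,\nu_R+y_e\rho\,e_R+y_L\Phi L_R)+\bar q_L(y_u\eta\,u_R+y_d\rho\,d_R+y_P\Phi P_R)\nonumber\\
&+\bar q'_L(y'_d\eta^*d_R+y'_u\rho^*u_R+y_{P'}\Phi^*P'_R)+{\rm h.c.}
\end{align}
These give masses to all the SM fermions. The PM mass matrices are $y_Fw_1/\sqrt2$ for the states $F_1$ and $y_Fw_2/\sqrt2$ for the states $F_2$, where $F=L,P,P'$. The \emph{same} matrix $y_F$ appears in both, so every charged PM state has a partner of opposite dark charge with the mass ratio
\begin{equation}
\frac{m_{F_2}}{m_{F_1}}=\frac{w_2}{w_1}=\frac{M_2}{M_1}\,.
\label{eq:ratio}
\end{equation}
Neutral leptons may also have Majorana-type couplings, but these states have $Y=0$ and play no part in what follows.

One of $\eta,\rho$ has the same $X$ charge as $\Phi$, and so has neutral third and fourth entries. We call it $H_0$ and the other $H_c$. Thus $H_0=\eta$ for $\sigma=-1$ and $H_0=\rho$ for $\sigma=1$. The allowed cubic terms $\phi^\dagger\Phi^\dagger H_0$ and $\tilde\phi^\dagger\Phi^\dagger H_0$, with $\tilde\phi=i\tau_2\phi^*$, induce small vevs proportional to $u$ for $H_0^3$ and $H_0^4$. Through ${\cal L}_Y$ these mix each PM fermion with an ordinary fermion of the same charge. The PM can then decay by emitting a DP or a dark Higgs boson, as in Refs.~\cite{PM,VII}.

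\section{The Kinetic Mixing}

By condition (iii), $G$ allows no gauge kinetic counterterm that contributes to $K_{YD}$. The theory is renormalizable, so $\epsilon$ is finite to all orders when expressed in terms of the renormalized parameters. Moreover, the gauge transformation that acts as $i\tau_2$ both on the last two entries of $4_L$ and on $2_I$ preserves $Y$ and reverses $Q_D$. It maps $(w_1,w_2,s)$ to $(w_2,w_1,-s)$, so $\epsilon$ is odd under this exchange. In particular, $\epsilon$ vanishes to all orders for $w_1=w_2$ and $s=0$, where $1_D$ is enlarged to an $SU(2)$.

To calculate $\epsilon$ we integrate out the heavy fields with $2_L1_Y1_D$ unbroken. The one-loop $\overline{\rm MS}$ matching condition of Weinberg and Hall \cite{Weinberg,Hall} states that, for any unbroken generator $T$,
\begin{equation}
\Delta K(T,T)=-\frac1{8\pi^2}\Big[\frac43\sum_FT^2\ln\frac{m_F}\mu+\frac13\sum_ST^2\ln\frac{m_S}\mu+\sum_AT^2\Big(\frac13-7\ln\frac{M_A}\mu\Big)\Big]\,.
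\label{eq:WH}
\end{equation}
The sums run over the components of the heavy Dirac fermions, physical complex scalars and complex vectors. The coefficient $-7=-\frac{22}3+\frac13$ includes the ghosts and the absorbed Goldstone bosons. Applying Eq.~(\ref{eq:WH}) to $T=Y\pm Q_D$ and subtracting gives $K_{YD}$, with $T^2$ replaced by $YQ_D$. Only states carrying both charges contribute, and they come in three sets.

\emph{Fermions.} For the states $F_1$ the sum of $YQ_D$ is $-2-6\sigma$, as in Eq.~(\ref{eq:SF}). For the states $F_2$ it has the opposite sign. By Eq.~(\ref{eq:ratio}) the Yukawa couplings cancel, leaving
\begin{equation}
\epsilon_F=\frac{eg_D}{24\pi^2}\,(8+24\sigma)\ln\frac{M_2}{M_1}\,.
\end{equation}
This is the result that Eq.~(\ref{eq:usual}) alone would give.

\emph{Vectors.} The sum of $YQ_D$ is $-\sigma$ for the first NHGB doublet and $+\sigma$ for the second. The constant in Eq.~(\ref{eq:WH}) cancels between them, and
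\begin{equation}
\epsilon_A=\frac{eg_D}{24\pi^2}\,(-21\sigma)\ln\frac{M_2}{M_1}\,.
\end{equation}

\emph{Scalars.} The only physical scalars with both charges are $H_c^3$ and $H_c^4$, which have $Y=-\sigma$ and $Q_D=+1,-1$. Calling their masses $m_1$ and $m_2$,
\begin{equation}
\epsilon_S=\frac{eg_D}{24\pi^2}\,\sigma\ln\frac{m_2}{m_1}\,.
\end{equation}

The scale $\mu$ has cancelled within each set, and the sum of the three terms is Eq.~(\ref{eq:main}).

The scalar term can be constrained without knowing the potential. The only renormalizable operator that splits $H_c^3$ from $H_c^4$ at the high scale is $\lambda_c\|\Phi^\dagger H_c\|^2$, so
\begin{equation}
m_{1,2}^2=m_c^2+\tfrac12\lambda_cw_{1,2}^2\,.
\end{equation}
Here $m_c^2$ is the diagonal mass term of the weak doublet in $H_c$. Up to weak-scale corrections it must be non-negative, since otherwise $2_L$ would break at the high scale. Define $\zeta=\ln(m_2/m_1)/\ln(M_2/M_1)$. Then $\zeta\le1$ always, and $0\le\zeta\le1$ whenever $\lambda_c\geq0$. If both Higgs doublets are light and $\lambda_c$ is of order one, as can be the case in Eq.~(\ref{eq:V}), then $\zeta=1$. Our result becomes
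\begin{equation}
\epsilon=\frac{eg_D}{24\pi^2}\,C\,\ln\frac{M_2}{M_1}\,,\qquad
C=\begin{cases}5-\zeta\,,&\sigma=-1\,,\\11+\zeta\,,&\sigma=+1\,.\end{cases}
\label{eq:C}
\end{equation}
The fermions alone would give $C=-16$ and $C=32$, respectively. For $0\le\zeta\le1$, omitting the bosons thus overestimates $|\epsilon|$ by a factor of about 3 to 4, and for $\sigma=-1$ it also gives the wrong sign.

As a check, take $w_2\gg w_1$ with all three Higgs triplets light, so that $\zeta=1$. The logarithm must then follow from running $K_{YD}$ in the $3_c3_L1_A1_B$ theory, starting from zero at $M_2$. Eq.~(\ref{eq:b}) gives $C=-3b=8+4\sigma$, in agreement with Eq.~(\ref{eq:C}).

Below the heavy thresholds no field carries both charges, so at one loop $\epsilon$ changes only through the running of $eg_D$. The light dark Higgs field is a SM singlet. Apart from KM, the DP therefore couples to SM currents only through operators of dimension six or higher, such as $(\phi^\dagger iD_\mu\phi)J^\mu_{SM}/w^2$. These give couplings of order $g_Du^2/w^2$, which is below $10^{-6}g_D$ for $u\le5$ GeV and $w\geq10$ TeV. Loop terms involving the electroweak vevs are suppressed by $v^2/w^2$. We have not calculated the two-loop corrections, whose relative size will be enhanced by the partial cancellation between $\epsilon_F$ and $\epsilon_A$.

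\section{Some Implications}

The second relation in Eq.~(\ref{eq:sumrules}) determines $\kappa_L$, and hence $g_D$, from the heavy spectrum. Substituting it into Eq.~(\ref{eq:C}) gives
\begin{equation}
\epsilon=\frac{\alpha\,C}{12\pi s_w}\Big[1-\frac{4M_1^2M_2^2}{(2-t_w^2)M_{Z_1}^2M_{Z_2}^2}\Big]^{1/2}\ln\frac{M_2}{M_1}\,,
\label{eq:pred}
\end{equation}
while the first relation supplies an independent test. For $\lambda_c\geq0$, $C$ lies between 4 and 5 when $\sigma=-1$, and between 11 and 12 when $\sigma=1$. Four gauge boson masses then fix the one-loop coupling of a sub-GeV DP to within about $\pm11\%$ or $\pm4\%$, respectively.

For illustration we use the weak-scale inputs $\alpha=1/128$ and $s_w^2=0.2315$, and take $g_I=g_L$, so that $\kappa_L^2=1/8$. Then
\begin{equation}
\epsilon\simeq(1.2\text{--}1.5)\times10^{-3}\,\ln\frac{M_2}{M_1}\qquad(\sigma=-1)\,,
\end{equation}
and the coefficient is $(3.4\text{--}3.7)\times10^{-3}$ for $\sigma=1$. For $\sigma=-1$, mass ratios between 1.1 and 2 cover roughly the whole range $10^{-4}$--$10^{-3}$.

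The argument can also be reversed. For $\sigma=-1$ we have $C\geq4$ for every scalar potential, so
\begin{equation}
\Big|\ln\frac{M_2}{M_1}\Big|\le\frac{6\pi^2|\epsilon|}{eg_D}\,.
\end{equation}
With $g_I=g_L$, a limit $|\epsilon|<10^{-3}$, typical of the BaBar searches \cite{BaBar}, requires the two NHGB masses to lie within a factor of 2.3 of each other. By Eq.~(\ref{eq:ratio}) the same is true of each pair of charged PM fermions. Unless $g_I$ is small, the new states of the completion cannot be far above those of the $3_c3_L1_A1_B$ model.

The bound $\kappa_L<1/2$ corresponds to $g_D\lesssim0.33$, compared with $\kappa_L<0.821$ in Ref.~\cite{VII}. It closes the region $\kappa_L>0.652$ in which that paper found resonant production of NHGB pairs. In fact, the lighter eigenvalue of Eq.~(\ref{eq:Zmass}) increases with $w_2$ and is bounded by its limit in Eq.~(\ref{eq:limit}). The same holds with the labels exchanged, so
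\begin{equation}
M_{Z_1}<\frac{2\min(M_1,M_2)}{\sqrt{2-t_w^2}}\simeq1.53\,\min(M_1,M_2)\,.
\end{equation}
The lighter neutral boson can never decay to an on-shell pair of these doublets, and observing such a decay would exclude the model.

One motivation for enlarging the dark gauge group is the growth of the abelian coupling in the ultraviolet \cite{DM}. In $3_c3_L1_A1_B$ part of $Q_D$ remains abelian, whereas here none of it does. With $dg/d\ln\mu=bg^3/16\pi^2$, the fields of Table~\ref{tab} give
\begin{equation}
b_c=-11+8=-3\,,\qquad b_L=-\frac{44}3+4+\frac23=-10\,,\qquad b_I=-\frac{22}3+4+\frac76=-\frac{13}6\,,
\end{equation}
so all three non-abelian factors are asymptotically free. For $1_X$ we find $b_X=11$ for $\sigma=-1$ and $b_X=65/3$ for $\sigma=1$. Eq.~(\ref{eq:couplings}) gives $\alpha_X^{-1}\simeq77$ at 10 TeV, which places the one-loop Landau pole near $10^{23}$ GeV and $5\times10^{13}$ GeV, respectively. For $\sigma=-1$ it lies above the Planck scale. DM can be added as a scalar or Dirac $2_I$ doublet with $X=0$ and a stabilizing symmetry. This leaves $b_I$ negative and does not change Eq.~(\ref{eq:main}).

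\section{Discussion and Conclusion}

The $3_c3_L1_A1_B$ model showed that a light DP can share a non-abelian factor with the weak interactions. It did so by assuming a coupling relation which, as we have seen, is not radiatively stable and leaves $\epsilon$ undetermined. We have shown that $3_c4_L2_I1_X$ is the unique smallest gauge algebra in which that relation is automatic, for any fermion representation giving three chiral families. The same argument fixes the embedding up to one normalization, excludes the exotic charges of the $\sigma=\pm3$ models, and gives $g_D<g_L/2$.

The explicit model is renormalizable and anomaly-free, and it has a stable tree-level vacuum with the required three stages of breaking. A single Higgs multiplet sets the mass ratios of both the PM fermions and the NHGB doublets. As a result the Yukawa couplings drop out of $\epsilon$ at one loop, and Eq.~(\ref{eq:pred}) ties a low-energy DP measurement to the multi-TeV gauge boson spectrum.

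Several questions remain. Our minimality statement concerns gauge invariance alone, and a smaller algebra could suffice if discrete symmetries were imposed as well. As in Ref.~\cite{VII}, the hierarchy $u\ll v_{1,2}\ll w_{1,2}$ is an input, and the non-universal quark assignments lead to flavor-changing neutral currents that require a high breaking scale or some flavor alignment. We have not computed collider reaches or the relic density. The latter deserves a dedicated study, since the bound $\alpha_D\lesssim0.0085$ is restrictive and $\epsilon$ can no longer be adjusted independently of the heavy spectrum.

\end{document}
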